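\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Type I blow-up without radial symmetry]{Type I blow-up without radial symmetry for the supercritical Hardy--H\'enon parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative solutions of $\partial_tu=\Delta u+|x|^\sigma u^p$ in a bounded domain, for $p$ between the Sobolev and the Joseph--Lundgren exponents. Radial blow-up in this range is known to be of Type I by intersection-comparison arguments. We give an energy method which needs no radial symmetry. If $\sigma$ is close to $-2$, it shows that every incomplete blow-up, and in particular that of every threshold solution, is of Type I in the whole range, for arbitrary domains and initial data. For other $\sigma$, including the Fujita and H\'enon cases, it excludes the singular steady state as a blow-up limit under additional hypotheses. The main step is to prove that a solution approaching this state would be analytic in time up to the blow-up time.
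\end{abstract}
\maketitle

\section{Introduction}
\subsection{The Hardy--H\'enon parabolic equation}
We consider the Cauchy--Dirichlet problem
\begin{equation}\label{eq:P}
\left\{\begin{array}{ll}
\partial_tu=\Delta u+|x|^\sigma u^p,\quad&x\in\Omega,\ t\in(0,T),\\
u=0,&x\in\partial\Omega,\ t\in(0,T),\\
u(x,0)=u_0(x),&x\in\Omega.
\end{array}\right.
\end{equation}
Here $N\ge3$, $\sigma>-2$, $p>1$, $\Omega\subset\R^N$ is a smooth bounded domain containing the origin, and $u_0\in C(\overline\Omega)$ is nonnegative and vanishes on $\partial\Omega$. Solutions are understood as mild solutions which are bounded before the maximal existence time $T$. They are classical for $x\ne0$. Set
\[
m:=\frac{2+\sigma}{p-1},\quad L:=m(N-2-m),\quad \mu:=\frac{N-2}2-m,\quad \omega^2:=pL-\frac{(N-2)^2}4 .
\]
The Sobolev exponent is $p_{\rm S}(\sigma):=(N+2+2\sigma)/(N-2)$. The Joseph--Lundgren exponent $p_{\rm JL}(\sigma)$ is infinite if $N\le10+4\sigma$, and otherwise
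\[
p_{\rm JL}(\sigma):=1+\frac{2(2+\sigma)}{N-4-\sigma-\sqrt{(2N-2+\sigma)(2+\sigma)}}.
\]
We assume throughout that
\begin{equation}\label{eq:range}
p_{\rm S}(\sigma)<p<p_{\rm JL}(\sigma),\qquad\text{or equivalently,}\qquad\mu>0,\quad\omega^2>0 .
\end{equation}
Then $U(x):=L^{1/(p-1)}|x|^{-m}$ is a singular steady state. As in \cite{HS}, we say that blow-up at $T<\infty$ is of Type I if $(T-t)^{m/2}\|u(\cdot,t)\|_{L^\infty}$ is bounded, and of Type II if it is not.

For $\sigma=0$, Matano and Merle \cite{MM04} proved that under \eqref{eq:range} radial solutions in a ball have only Type I blow-up. More general nonlinearities are treated in \cite{CFG,FK}. Hisa and Seki \cite{HS} proved the same for $\sigma>0$, and showed that radial threshold solutions blow up at the origin. For $p>p_{\rm JL}(\sigma)$ there are radial Type II solutions \cite{HV,MS}. All these Type I theorems count intersections with $U$, and so depend on radial symmetry.

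Much less is known for nonradial solutions. For $\sigma=0$, Type II blow-up below $p_{\rm JL}(0)$ has been constructed along circles for $p=(N+1)/(N-3)$, $N\ge7$ \cite{DMW}, along shrinking spheres for $p=3$, $N\ge5$ \cite{DMWZ}, and at space infinity for every $p>p_{\rm S}(0)$ \cite{QS}. Threshold solutions in convex domains blow up in finite time \cite{CDZ}, but their rate is not known. To our knowledge, Type I bounds for general nonradial solutions in the range \eqref{eq:range} have required monotonicity in time \cite{FM}, which threshold solutions do not have. Our aim is to find a substitute for the intersection number.

\subsection{Main results}
We call blow-up at $T$ \emph{incomplete} if $u$ is the increasing limit on $[0,T)$ of nonnegative solutions which all exist on $[0,T')$, for some $T'>T$. Given initial data $g\not\equiv0$, let $\lambda^*$ be the supremum of those $\lambda$ for which the solution with data $\lambda g$ is global and tends to zero uniformly. The solution with data $\lambda^*g$ is the \emph{threshold solution}. If it blows up, it does so incompletely.

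Theorem~\ref{Thm:A} determines the blow-up rate with no symmetry or monotonicity assumption on the domain or the data.

\begin{theorem}\label{Thm:A}
For each $N\ge3$ there is $p_*=p_*(N)>1$ such that the following hold whenever $p_{\rm S}(\sigma)<p<\min\{p_{\rm JL}(\sigma),p_*\}$.
\begin{itemize}
\item[(i)] If a solution of problem~\eqref{eq:P} blows up incompletely at $t=T$, then the origin is its only blow-up point, and there are $C,C'>0$ such that
\begin{equation}\label{eq:rate}
C(T-t)^{-\frac{2+\sigma}{2(p-1)}}\le\|u(\cdot,t)\|_{L^\infty(\Omega)}\le C'(T-t)^{-\frac{2+\sigma}{2(p-1)}},\qquad0<t<T.
\end{equation}
\item[(ii)] If $\Omega$ is star-shaped with respect to the origin, then every threshold solution blows up in finite time, and hence satisfies \eqref{eq:rate}.
\end{itemize}
\end{theorem}

Since $p_{\rm JL}(\sigma)\to1$ as $\sigma\to-2$, this covers the whole range \eqref{eq:range} for all $\sigma$ in an interval $(-2,\sigma_*(N))$.

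The other results concern solutions such that
\begin{equation}\label{eq:bound}
u(x,t)\le K|x|^{-m}\quad\text{in }\Omega\times(0,T)
\end{equation}
for some $K>0$. This holds for the solutions in Theorem~\ref{Thm:A} and for the threshold solutions of \cite{HS}. Put
\begin{equation}\label{eq:w}
\tau:=T-t,\qquad s:=-\log\tau,\qquad w(y,s):=\tau^{m/2}u(\sqrt\tau\,y,t).
\end{equation}
A \emph{blow-up limit} is a limit of $w(\cdot,s_n)$ in $C^1_{\rm loc}(\R^N\setminus\{0\})$ with $s_n\to\infty$. The Type II solutions of \cite{HV,MS} have the blow-up limit $U$. Theorem~\ref{Thm:B} excludes this behavior for nonradial solutions.

\begin{theorem}\label{Thm:B}
Assume \eqref{eq:range}, and let $u$ blow up at $t=T$ and satisfy \eqref{eq:bound}. Suppose that either
\begin{itemize}
\item[(i)] $\sigma<0$ and $p<(N+2+\sigma)/(N-2)$, or
\item[(ii)] $\sigma=0$, $(N-3)p<N+1$, $\Omega=-\Omega$ and $u_0(x)=u_0(-x)$.
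\end{itemize}
Then $U$ is not a blow-up limit of $u$. Moreover, \eqref{eq:rate} holds unless some blow-up limit is both unbounded and nonradial.
\end{theorem}

Theorem~\ref{Thm:C} applies also to $\sigma>0$. Let $\Gamma$ be a closed, possibly trivial, subgroup of $O(N)$. Let $\ell_0\in[1,\infty]$ be the least degree of a nonconstant $\Gamma$-invariant spherical harmonic. We write $\overline\phi$ for the mean of $\phi$ over spheres centered at the origin.

\begin{theorem}\label{Thm:C}
Assume \eqref{eq:range} and
\begin{equation}\label{eq:gap}
1+2\mu+(p-1)L<\ell_0(\ell_0+N-2).
\end{equation}
Let $\Omega$ and $u_0$ be $\Gamma$-invariant, and let $u$ blow up at $t=T$ and satisfy \eqref{eq:bound}. If
\begin{equation}\label{eq:asym}
|x|^m|u-\overline u|\to0\quad\text{as }(x,t)\to(0,T),
\end{equation}
then \eqref{eq:rate} holds.
\end{theorem}

\begin{remark}\label{Rem:gap}\rm
For trivial $\Gamma$, \eqref{eq:gap} means $p<(N+2+\sigma)/(N-2)$. For $\Gamma=\{\pm\mathrm{id}\}$ it holds if $\sigma=0$ and $(N-5)p<N+3$, and also for all $p$ if $N=3$ and $\sigma\le2$. For $\Gamma=O(N)$ both \eqref{eq:gap} and \eqref{eq:asym} are void, and we recover the rate of the threshold solutions in \cite{HS} without counting intersections.

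We do not settle the general nonradial problem for $\sigma\ge0$. We cannot exclude unbounded nonradial blow-up limits there, and our method does not allow a second blow-up point at time $T$.
\end{remark}

Condition \eqref{eq:asym} does not reduce the problem to the radial one. The equation for $\overline u$ has a source term, so intersections can be created. Moreover, the part of $u-U$ that records the concentration scale may be smaller than the nonradial part by every power of $T-t$.

Our argument has three steps. First, by a Pohozaev identity, the cubic part of the energy of $u-U$ has a definite sign where $u$ concentrates. Second, this sign forces a solution with blow-up limit $U$ to agree to infinite order with a formal singular solution. Third, the same sign controls the Taylor remainders of $u$ in time, uniformly in their order. The Taylor series at $t=T$ therefore converges to $u$, and $u$ is singular before $T$, which is absurd. The second step is related to the logarithmic convexity method \cite{AN,Poon}. The sign in the first step is consistent with the fact that regular radial profiles have less energy than $U$ \cite{MM11,PQ}.

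Section~2 contains the Pohozaev inequality and other preliminaries. Section~3 proves smoothness in time. Section~4 proves analyticity, together with Theorems~\ref{Thm:B} and \ref{Thm:C}. Theorem~\ref{Thm:A} is proved in Section~5.

\section{Preliminaries}
In this section we fix notation, prove the Pohozaev inequality, and relate the blow-up rate to blow-up limits. By scaling we assume $B_3\subset\Omega$. We fix a radial cut-off function $\chi$, equal to $1$ on $B_{5/4}$ and supported in $B_{7/4}$.

Except in Subsection~\ref{ss:limits} and Section~5, we assume \eqref{eq:gap}, all functions are $\Gamma$-invariant, and we are in one of two cases:
\begin{itemize}
\item[(a)] the solution under consideration satisfies \eqref{eq:asym};
\item[(b)] the assumptions of Theorem~\ref{Thm:B} hold, with $\Gamma$ trivial in (i) and $\Gamma=\{\pm\mathrm{id}\}$ in (ii).
\end{itemize}
In case (b) we have $pL=(m+2+\sigma)(N-2-m)<N^2/4$.

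\subsection{Notation and linear estimates}
The letter $r$ denotes the modulus of the space variable in use. Let $f(u):=r^\sigma|u|^p$ and $H:=-\Delta-pLr^{-2}$. For a function $z$ we write $\theta:=z/U$ and
\[
\cN(z):=f(U+z)-f(U)-f'(U)z=r^{-2}U\,\mathfrak n(\theta),\qquad \mathfrak n(\theta):=L(|1+\theta|^p-1-p\theta),
\]
\[
\cN_1(z):=1_{B_1}\cN(z),\qquad \mathcal K(z):=\int_0^z\cN,\qquad G(z):=z\cN(z)-2\mathcal K(z).
\]
For bounded $\theta$ we have $|\cN|\le Cr^{-2}|\theta z|$ and $|\mathcal K|+|G|\le Cr^{-2}|\theta|z^2$. If also $P/U$ lies in a compact subset of $(0,\infty)$, then differentiation with respect to $P$ gives
\begin{equation}\label{eq:base}
|f(P+z)-f(P)-f'(P)z-\cN(z)|\le Cr^{-2}|P/U-1|\,|\theta z|.
\end{equation}

We call $z$ \emph{admissible}, with constant $K$, if $|z|+r|\nabla z|\le Kr^{-m}$. By parabolic estimates, \eqref{eq:bound} makes $u(\cdot,t)$ uniformly admissible for $t\ge T/2$. Since $\mu>0$, admissible functions belong to $H^1_{\rm loc}$, and the integrations by parts below produce no boundary term at the origin. If $z$ is admissible, then $|z|\ge c|z(x)|$ on the ball of radius $c|\theta(x)|r$ about $x$. Hence
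\begin{equation}\label{eq:interp}
|\theta(x)|\le C\big(r^{-1-\mu}\|z\|_{L^2(B_{r/2}(x))}\big)^{\frac2{N+2}}.
\end{equation}

We have $-r^2H(U\theta)=U\mathcal L\theta$, where
\[
\mathcal L:=(r\partial_r)^2+2\mu\,r\partial_r+(p-1)L+\Delta_{S^{N-1}},\qquad (p-1)L=\mu^2+\omega^2 .
\]
The indicial equation on harmonics of degree $\ell$ is
\begin{equation}\label{eq:ind}
\delta^2+2\mu\delta+(p-1)L=\ell(\ell+N-2).
\end{equation}
By \eqref{eq:gap}, its larger root $\delta_\ell$ exceeds $1$ for $\ell\ge\ell_0$. Fix $\delta$ with $1<\delta<\min\{2,\delta_{\ell_0}\}$ which is not the real part of a root of \eqref{eq:ind} for any $\ell\ge0$. Then fix
\[
0<a\le\frac{\min\{\mu,\delta-1\}}{2N+4},\qquad d:=\frac a2,
\]
with $a^2<N^2/4-pL$ in case (b). By \eqref{eq:gap} and Hardy's inequality,
\begin{equation}\label{eq:Hardy}
\int|\nabla\phi|^2-pLr^{-2}\phi^2\ge c\int|\nabla\phi|^2-C\int r^{-2}\,\overline\phi^{\,2},\qquad\phi\in H^1(\R^N).
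\end{equation}
Finally, set
\[
[z](r):=r^{\frac{N-2}2}\|z(r\,\cdot)\|_{L^2(S^{N-1})},\qquad \|g\|_\#:=\int_0^2r^2[g]\,\frac{\di r}r,
\]
\[
\cM(z):=\int_0^1[z](r)\max_{|x|=r}|\theta|\,\frac{\di r}r .
\]
Thus $\|\cN_1(z)\|_\#\le C\cM(z)$. If $U+z$ is a regular radial steady state of width $\lambda\ll1$, then $\cM(z)$ is comparable to $\lambda^\mu$.

\begin{lemma}\label{Lem:lin}
Let $z$ be admissible in $B_2$, and let $Hz=g+g_\#$ in $B_2\setminus\{0\}$. With $\|\cdot\|=\|\cdot\|_{L^2(B_2)}$,
\begin{align}
\sup_{r\le1}\,[z]&\le C(\|g\|+\|g_\#\|_\#+\|z\|),\label{eq:lin1}\\
\|r^{-1-a}z\|&\le C(\|r^{1-a}Hz\|+\|z\|).\label{eq:lin2}
\end{align}
The constants do not depend on the admissibility constant.
\end{lemma}

\begin{proof}
In the variable $\zeta=\log r$, the function $\phi=r^{(N-2)/2}\overline z$ solves
\[
\phi''+\omega^2\phi=-r^{(N+2)/2}(\overline g+\overline{g_\#}),
\]
and $\phi,\phi'$ vanish at $-\infty$. Variation of constants gives \eqref{eq:lin1} for $\overline z$. For $z-\overline z$, multiply the equation by $\chi^2(z-\overline z)$, and use \eqref{eq:Hardy} and $\sup[\psi]\le C\|\nabla\psi\|$ for $\psi\in H^1_0(B_2)$.

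For \eqref{eq:lin2}, expand $r^{(N-2)/2-a}\chi z$ in spherical harmonics and take the Fourier transform in $\zeta$. This function is square integrable on the cylinder because $a<\mu$. The symbols $(a+i\xi)^2+\omega^2-\ell(\ell+N-2)$ are bounded away from zero for $\ell=0$ and $\ell\ge\ell_0$. Plancherel's theorem and the interior estimate for $\nabla z$ on the support of $\nabla\chi$ give \eqref{eq:lin2}.
\end{proof}

\subsection{A Pohozaev inequality near the singular steady state}
In case (b) we need the following application of the moving plane method; compare \cite{GNN,Zou}.

\begin{lemma}\label{Lem:MP}
In case {\rm(b)}, let $Q=U+z\ge0$ solve $-\Delta Q=f(Q)$ in $\R^N\setminus\{0\}$, with $|z|+r|\nabla z|=O(r^{a-(N-2)/2})$ as $r\to\infty$. Then $Q$ is radial.
\end{lemma}

\begin{proof}
For $b>0$ let $x^b$ be the reflection of $x$ in $\{x_1=b\}$. Put $\psi_b(x)=Q(x)-Q(x^b)$ on $\Sigma_b=\{x_1>b\}$. Since $\sigma\le0$, the bounded function $\psi_b^+$ is a subsolution of $-\Delta-f'(Q)$ in $\Sigma_b$, the point $0^b$ being removable.

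Choose $\nu>a$ with $\nu^2<N^2/4-pL$. The function
\begin{equation}\label{eq:B}
\Phi_\nu:=x_1r^{\nu-N/2}\quad\text{satisfies}\quad-\Delta\Phi_\nu=(N^2/4-\nu^2)r^{-2}\Phi_\nu .
\end{equation}
It is therefore a supersolution for $r\ge R_0$, with $R_0$ independent of $b$. Also $\psi_b\le z(x)-z(x^b)=o(\Phi_\nu)$ at infinity. Hence $\psi_b\le0$ in $\Sigma_b$ as soon as this holds in $\Sigma_b\cap\overline{B_{R_0}}$, and in particular for $b\ge R_0$.

Let $b_0\ge0$ be minimal such that $\psi_b\le0$ for all $b>b_0$, and suppose that $b_0>0$. The identity $\psi_{b_0}\equiv0$ is impossible. For $\sigma<0$ it contradicts the equation, and for even $Q$ it would make $Q$ periodic in $x_1$. So $-\psi_{b_0}$ is positive and superharmonic. It is bounded away from zero near $0^{b_0}$, and $\partial_1Q<0$ on $\{x_1=b_0\}$ by Hopf's lemma. Thus $\psi_b\le0$ in $\Sigma_b\cap\overline{B_{R_0}}$ for $b$ near $b_0$, a contradiction. Hence $b_0=0$. As the direction was arbitrary, $Q$ is radial.
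\end{proof}

The next inequality replaces the intersection number. It assumes nothing about the shape of $U+z$ where this function concentrates.

\begin{proposition}\label{Prop:Poh}
For each $K$ there are $\varepsilon,c,C>0$ with the following property. Let $z$ be admissible in $B_2$ with constant $K$, let $Hz=\cN_1(z)+g$, and let
\[
\vartheta:=\sup_{B_1}r^d|\theta|\le\varepsilon .
\]
Assume that on $B_\vartheta$ we have $|\theta-\overline\theta|\le\varepsilon$ in case {\rm(a)}, and $\theta\ge-1-\varepsilon$ in case {\rm(b)}. Then
\[
\int_{B_1}G(z)+c\,\cM(z)^2\le C\vartheta\big(\|g\|_{L^2(B_2)}^2+\|z\|_{L^2(B_2)}^2\big).
\]
\end{proposition}

\begin{proof}
Put $A=\|g\|+\|z\|$ and $\Xi=\|r^{-1-a}z\|$. Let $\lambda$ be the largest radius in $(0,1]$ at which $\max|\theta|\ge\varepsilon_0$, with $\lambda=0$ if there is none. Then $\varepsilon_0\lambda^d\le\vartheta$. By \eqref{eq:lin2}, $\Xi\le C(\varepsilon_0\Xi+\lambda^{\mu-a}+A)$. Fixing $\varepsilon_0$ small, we get
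\[
\Xi\le C(\lambda^{\mu-a}+A).
\]
We also have $\cM\le C\vartheta\Xi$ and $\int_{B_1}|G|\le C\vartheta\Xi^2$.

Suppose the assertion fails along a sequence with $\varepsilon=c=1/n$ and $C=n$. The preceding bounds force $A=o(\lambda^{\mu-a})$. Moreover $\lambda\to0$ and $\vartheta/\lambda\to\infty$. Put $\tilde z(x)=\lambda^mz(\lambda x)$ and $\tilde g(x)=\lambda^{m+2}g(\lambda x)$. In $L^2(B_{2/\lambda})$, the function $r^{-1-a}\tilde z$ is bounded and $r^{1-a}\tilde g\to0$. By \eqref{eq:interp} and the choice of $a$, $|\tilde\theta|\le Cr^{-3a}$ for $1\le r\le1/\lambda$. Hence $\cM(z)\le C\lambda^\mu$.

Along a subsequence, $\tilde z$ converges locally uniformly in $\R^N\setminus\{0\}$ to an admissible solution $z_\infty\not\equiv0$ of $Hz_\infty=\cN(z_\infty)$. The same bounds control the tails, so
\[
\lambda^{-2\mu}\int_{B_1}G(z)\to\int_{\R^N}G(z_\infty).
\]
We reach a contradiction if the last integral is negative.

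The function $z_\infty$ is radial. This is clear in case (a). In case (b) it follows from local elliptic estimates and Lemma~\ref{Lem:MP}. Write $\theta=z_\infty/U$ and $\phi=e^{\mu\zeta}\theta$, where $\zeta=\log r$. Then $\phi''+\omega^2\phi=-e^{\mu\zeta}\mathfrak n(\theta)$. The function $I=\phi'^2+\omega^2\phi^2$ vanishes at $-\infty$ and satisfies $|I'|\le C|\theta|I$. Since $\theta\not\equiv0$ is integrable at $+\infty$, we have $0<I(+\infty)<\infty$. Integration by parts gives
\[
I(+\infty)=-2\int_\R e^{2\mu\zeta}\mathfrak n(\theta)(\theta'+\mu\theta)\di\zeta
=-2\mu\int_\R e^{2\mu\zeta}\Big(\theta\,\mathfrak n(\theta)-2\int_0^\theta\mathfrak n\Big)\di\zeta .
\]
The last integral is a positive multiple of $\int G(z_\infty)$. This completes the proof.
\end{proof}

\subsection{Blow-up limits}\label{ss:limits}
This subsection uses neither symmetry nor \eqref{eq:gap}. Let $\rho=e^{-|y|^2/4}$, and recall the energy of Giga and Kohn \cite{GK},
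\[
\mathcal E[w]=\int_{\R^N}\Big(\frac12|\nabla w|^2+\frac m4w^2-\frac{r^\sigma w^{p+1}}{p+1}\Big)\rho\di y .
\]
On uniformly admissible functions it is bounded, and it is continuous under convergence in $C^1_{\rm loc}(\R^N\setminus\{0\})$ by dominated convergence. If $u$ is replaced by $\chi u$ in \eqref{eq:w}, then
\begin{equation}\label{eq:GK}
\frac{\di}{\di s}\mathcal E[w]\le-\frac12\int w_s^2\rho+Ce^{-ce^s}\sup_{5/4\le|x|\le7/4}(u+|\nabla u|)^2 .
\end{equation}
Thus under \eqref{eq:bound}, along a subsequence of any $s_n\to\infty$, the functions $w(\cdot,s_n+\cdot)$ converge to an admissible solution of
\begin{equation}\label{eq:prof}
\Delta W-\tfrac12y\cdot\nabla W-\tfrac m2W+f(W)=0,\qquad y\ne0 .
\end{equation}
Testing \eqref{eq:prof} with $W\rho$ shows that $\mathcal E[W]>0$ unless $W=0$.

\begin{lemma}\label{Lem:eps}
Let $u_n$ be bounded solutions of the equation in $B_2\times(-4,0]$ with $0\le u_n\le Kr^{-m}$. If $u_n\to0$ locally uniformly in $(B_2\setminus\{0\})\times(-4,0]$, then $u_n(\cdot,0)\to0$ uniformly in $B_1$.
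\end{lemma}

\begin{proof}
Let $x_n\to0$, $x_n\ne0$, and $t_n\in[-1,0]$. Use the variables \eqref{eq:w} with $T=t_n$. The energy is $o(1)$ at $s=0$, and tends to $0$ as $s\to\infty$ because $u_n$ is bounded. By \eqref{eq:GK}, the energy and the total dissipation on $s\ge0$ tend to zero uniformly. So every limit of $|x_n|^mu_n(|x_n|x,t_n+|x_n|^2t)$ is self-similar with zero energy, and vanishes. The convergence holds up to $t=0$ for $x\ne0$. Hence $r^mu_n\to0$ uniformly in $B_1\times[-1,0]$, that is, $r^\sigma u_n^{p-1}=o(r^{-2})$.

Choose $b>0$ with $bp<2+\sigma$. For small $c>0$, the function $\Psi=r^{-b}(r^2+c(t+1))^{(b-m)/2}$ satisfies $\Psi_t-\Delta\Psi\ge cr^{-2}\Psi$. By comparison, $u_n\le o(1)\Psi$. For $t\ge-1/2$ we get $f(u_n)=o(r^{\sigma-bp})$, which tends to zero in $L^q(B_1)$ for some $q>N/2$. The local estimate for the heat equation finishes the proof.
\end{proof}

\begin{lemma}\label{Lem:rate}
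Let $u$ blow up at $t=T$ and satisfy \eqref{eq:bound}. If every blow-up limit is either bounded, or radial and different from $U$, then \eqref{eq:rate} holds.
\end{lemma}

\begin{proof}
We first show that $r^mW\to0$ at the origin for each blow-up limit $W$. If $W$ is radial, then $\Theta=W/U$ solves
\[
\Theta''+(2\mu-e^{2\zeta}/2)\Theta'+L(\Theta^p-\Theta)=0 .
\]
The function $\Theta'^2/2+L\int_1^\Theta(\xi^p-\xi)\di\xi$ is nonnegative, bounded, and nonincreasing near $\zeta=-\infty$. So $\Theta$ tends to $0$ or $1$ there. In the second case this function vanishes near $-\infty$ and $W=U$, which is excluded.

Suppose that $\|w(\cdot,s_n)\|_\infty\to\infty$, and let $\tau_n=e^{-s_n}$. Along a subsequence, $\tau_n^{m/2}u(\sqrt{\tau_n}x,T-\tau_n+\tau_nt)$ tends to $(1-t)^{-m/2}W(x/\sqrt{1-t})$. Rescale again by factors tending to zero sufficiently slowly. The new solutions tend to zero away from $x=0$, while their maxima over $B_1$ at $t=0$ tend to infinity. This contradicts Lemma~\ref{Lem:eps}.

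If $\|w(\cdot,s_n)\|_\infty\to0$, then $\tau_n^{m/2}u(\sqrt{\tau_n}x,T+\tau_nt)$ tends to zero away from $x=0$, uniformly up to $t=0$. Lemma~\ref{Lem:eps}, applied with final times close to $T$, contradicts blow-up.
\end{proof}

\section{Smoothness in time up to the blow-up time}
This section and the next prove the following statement.

\begin{proposition}\label{Prop:main}
Let $u$ satisfy \eqref{eq:bound}. In cases {\rm(a)} and {\rm(b)}, $U$ is not a blow-up limit of $u$.
\end{proposition}

We assume from now on that $U$ is a blow-up limit.

\subsection{Approximation to infinite order}
Let $\mathscr D$ be the additive semigroup generated by $2$ and the $\delta_\ell$ with $\ell\ge\ell_0$. It is a discrete subset of $(\delta,\infty)$. Let $\mathscr P$ be the algebra of finite sums of terms
\[
\tau^j|x|^b(\log|x|)^i\,\Psi(x/|x|),\qquad i,j\in\mathbb N_0,\quad b\in\mathscr D,
\]
where $\Psi$ is a $\Gamma$-invariant spherical harmonic. The \emph{degree} of such a term is $2j+b$.

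For $\pi\in\mathscr P$ put $u_\pi=U(1+\pi)$. Its error in the equation is $|x|^{-2}U\mathcal R(\pi)$, where
\[
\mathcal R(\pi)=(|x|^2\partial_t-\mathcal L)\pi-\mathfrak n(\pi).
\]
We say that $\pi$ has \emph{order} $\alpha$ if, after Taylor expansion of $\mathfrak n$, $\mathcal R(\pi)$ has no term of degree at most $\alpha$. The operator $|x|^2\partial_t-\mathcal L$ maps the span of the terms of a given degree onto itself. Indeed, $\mathcal L$ is onto on $\tau^j|x|^b\Psi\,\R[\log|x|]$, and $|x|^2\partial_t$ lowers $j$. So the lowest terms of $\mathcal R(\pi)$ can be removed by adding terms of the same degree to $\pi$.

Given $\pi$, set $z(y,s)=\tau^{m/2}(\chi(u-u_\pi))(\sqrt\tau y,t)$. In this section norms and scalar products are those of $L^2(\rho\di y)$. By \eqref{eq:base},
\begin{equation}\label{eq:z}
z_s+\cH z=\cN(z)+E,\qquad\cH:=H+\tfrac12y\cdot\nabla+\tfrac m2,\qquad|E|\le Ce^{-\delta s/2}r^{\delta-2}|z|+E_0 .
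\end{equation}
Here $E_0$ comes from $\mathcal R(\pi)$ and the cut-off. If $\pi$ has order $\alpha$, then $\|E_0\|^2=O(e^{-(\alpha+\epsilon)s})$ for some $\epsilon>0$. If $\pi=0$, then $\|E\|=O(e^{-ce^s})$. Put
\[
h=\|z\|^2,\quad D=\tfrac12\langle\cH z,z\rangle-\int\mathcal K(z)\rho,\quad\cG=\int G(z)\rho,\quad\cX=\|z_s\|^2+h+\cM(z)^2,
\]
and $\cY=\cX+\|E_0\|^2$. Then
\begin{equation}\label{eq:ids}
D'=-\|z_s\|^2+\langle E,z_s\rangle,\qquad\tfrac12h'=-2D+\cG+\langle E,z\rangle .
\end{equation}

On functions with zero spherical means, $\cH$ defines by \eqref{eq:Hardy} a self-adjoint operator with form domain $H^1(\rho\di y)$ and compact resolvent. Its eigenvalues are $j+\delta_\ell/2>0$, with $j\in\mathbb N_0$. The eigenfunctions are $Ur^{\delta_\ell}\Psi$ times a Laguerre polynomial of degree $j$ in $r^2/4$, where $\Psi$ has degree $\ell$. Let $\Pi_\kappa$ be the orthogonal projection onto the eigenspace for $\kappa$, with $\Pi_\kappa=0$ if $\kappa$ is not an eigenvalue.

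\begin{lemma}\label{Lem:est}
Let $\kappa\ge0$. There are $c,C>0$, independent of $\pi$, such that for large $s$ and small $h(s)$,
\begin{gather}
\sup_{r\le1}\,[z]^2+|\cG|\le C\cY,\qquad\cG\le-c\cM^2+o(1)\cY,\label{eq:e1}\\
\cX\le C\big(\|z_s+\kappa z\|^2+\cM^2+\|\Pi_\kappa z\|^2+\|E_0\|^2\big).\label{eq:e2}
\end{gather}
Moreover $\|E\|\le C_\pi e^{-\delta s/2}\cY^{1/2}+\|E_0\|$. Here $o(1)\to0$ as $s\to\infty$ and $h\to0$.
\end{lemma}

\begin{proof}
For large $s$, the function $z$ is admissible in $B_3$ with a constant independent of $\pi$. By \eqref{eq:interp}, both $\vartheta$ and $\sup_{r\ge1}r^{-2}|\theta|$ are $o(1)$. Testing \eqref{eq:z} with $r^2z$ times a cut-off gives $\|r\nabla z\|^2_{L^2(B_2)}\le C(\cX+\|E\|^2)$. So $Hz=\cN_1(z)+g$ with $\|g\|^2_{L^2(B_2)}\le C(\cX+\|E\|^2)$. Since $1<\delta<2$,
\[
\|r^{\delta-2}z\|\le C\big(\sup_{r\le1}\,[z]+\|z\|\big).
\]
Now \eqref{eq:lin1} gives the bounds for $\sup[z]$ and $\|E\|$.

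Next, $\int_{B_1}|G|\le C\cM\sup[z]$ and $\cG=\int_{B_1}G+o(1)\cY$. The condition on $B_\vartheta$ in Proposition~\ref{Prop:Poh} follows from \eqref{eq:asym} in case (a), and from $u\ge0$ in case (b). This proves \eqref{eq:e1}.

For \eqref{eq:e2}, write $(\cH-\kappa)z=\cN_1(z)+g_1$, where $\|g_1\|\le\|z_s+\kappa z\|+\|E\|+o(1)\|z\|$. It suffices to prove that
\[
\|z\|\le C(\|g_1\|+\cM+\|\Pi_\kappa z\|).
\]
The norm $\|\cdot\|_\#$ dominates the norm dual to $H^1(\rho\di y)$ on functions supported in $B_1$. So the bound for $z-\overline z$ follows from the Fredholm alternative. For $\overline z$, variation of constants from $r=0$, as in Lemma~\ref{Lem:lin}, and Gronwall's inequality give the bound on any fixed ball. To extend it to $\R^N$, test the equation with $\overline z$ times a cut-off vanishing near the origin, and use $\|r\phi\|\le C(\|\nabla\phi\|+\|\phi\|)$.
\end{proof}

\begin{proposition}\label{Prop:flat}
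For every $\alpha>0$ there is $\pi\in\mathscr P$ of order $\alpha$ with $\int^\infty e^{\alpha s}\cX\di s<\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: small $\alpha$.} Take $\pi=0$. Then $h$ and $D$ tend to zero along a sequence $s_n\to\infty$. The function $\tilde D=D+\frac12\int_s^\infty\|E\|^2$ satisfies $\tilde D'\le-\frac12\|z_s\|^2$, so $\tilde D\ge0$. By \eqref{eq:ids} and Lemma~\ref{Lem:est} with $\kappa=0$,
\[
(\tilde D+h)'\le-c(\tilde D+h+\cX)+Ce^{-2s}
\]
as long as $h$ is small. Starting from $s_n$ with $n$ large, $h$ therefore stays small, and the claim follows for some $\alpha>0$.

\emph{Step 2: correction of $\pi$.} Suppose that the supremum of the $\alpha$ for which the claim holds is finite, and call it $2\kappa$. Take $\alpha<2\kappa$ close to $2\kappa$, with $(\alpha,2\kappa)\cap\mathscr D=\emptyset$, and take a corresponding $\pi$. Adding terms of degree $2\kappa$ to $\pi$ preserves the condition $\int e^{\alpha s}\cX<\infty$. So we may assume that $\pi$ has order $2\kappa$.

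If $\psi$ is an eigenfunction for $\kappa$, then $|\psi|\le Cr^{\delta-m}$ near the origin, and
\[
\Big|\Big(\frac{\di}{\di s}+\kappa\Big)\langle z,\psi\rangle\Big|=|\langle\cN(z)+E,\psi\rangle|\le C_\pi(\cY+h^{3/4}+\|E\|).
\]
As $\alpha$ is close to $2\kappa$, the right side is integrable against $e^{(\kappa+\epsilon)s}$ for some $\epsilon>0$. Hence $\Pi_\kappa z=e^{-\kappa s}\psi_\infty+O(e^{-(\kappa+\epsilon)s})$. In the original variables, $e^{-\kappa s}\psi_\infty/U$ is an element of $\mathscr P$ of degree $2\kappa$ annihilated by $|x|^2\partial_t-\mathcal L$. After adding it to $\pi$, the order is still $2\kappa$, and for some $\epsilon>0$,
\[
\|\Pi_\kappa z\|^2+\|E_0\|^2=O(e^{-(2\kappa+\epsilon)s}).
\]

\emph{Step 3: improvement of the rate.} Put $J=2D-\kappa h$. By \eqref{eq:ids},
\begin{gather*}
J=-\langle z_s+\kappa z,z\rangle+\cG+\langle E,z\rangle,\\
J'+2\kappa J=-2\|z_s+\kappa z\|^2+2\kappa\cG+2\langle E,z_s+\kappa z\rangle .
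\end{gather*}
Up to errors $O(e^{-(2\kappa+\epsilon)s})$, Lemma~\ref{Lem:est} gives $|J|\le C\cX$ and $J'+2\kappa J\le-c\cX$, with $c,C$ independent of $\pi$. For $|\gamma-2\kappa|\le c/(2C)$ we obtain
\begin{equation}\label{eq:J}
(e^{\gamma s}J)'\le-\tfrac c2e^{\gamma s}\cX+O(e^{(\gamma-2\kappa-\epsilon)s}).
\end{equation}
We may assume that $\alpha$ was chosen in this range. Since $e^{\alpha s}J$ is integrable, integrating \eqref{eq:J} with $\gamma=\alpha$ from $s$ to $\infty$ yields $J\ge-O(e^{-(2\kappa+\epsilon)s})$. Then \eqref{eq:J} with $\gamma$ slightly larger than $2\kappa$ gives $\int e^{\gamma s}\cX<\infty$. For such $\gamma$, $\pi$ also has order $\gamma$. This contradicts the definition of $\kappa$.
\end{proof}

\subsection{Pointwise estimates}
Let $\tau_0=\min\{1,T\}/2$.

\begin{proposition}\label{Prop:smooth}
For all integers $j\ge0$ and $n\ge1$,
\begin{equation}\label{eq:smooth}
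|\partial_t^j(u-U)|+r|\nabla\partial_t^j(u-U)|\le C_{j,n}r^{\delta-m}\quad\text{for }x\in\Omega,\ r\ge\tau^n,\ 0<\tau\le\tau_0 .
\end{equation}
For each $j$, the function $\tau^{-j}u_t$ is square integrable on $\{r<\tau^n,\ \tau<\tau_0\}$ if $n$ is large.
\end{proposition}

\begin{proof}
Away from the origin, $u$ is comparable to $\operatorname{dist}(x,\partial\Omega)$ by Hopf's lemma. Also $\partial_t^jf(u)$ is $f(u)$ times a polynomial in the quotients $\partial_t^iu/u$. By induction and parabolic $L^q$ estimates, each $\partial_t^ju$ is bounded in $C^1$ up to $\partial\Omega$. So only small $r$ need be considered.

We claim that for each $n\ge2$ there is $\pi$ such that
\begin{equation}\label{eq:pt}
|u-u_\pi|\le Cr^n\quad\text{for }\tau^n\le r\le1 .
\end{equation}
Take $\pi$ from Proposition~\ref{Prop:flat}, with $\alpha$ large depending on $n$. Since $|h'|\le\cX$, we have $h=O(e^{-\alpha s})$. By \eqref{eq:interp}, the claim holds where $r^2\le K_1\tau$, for any fixed $K_1$.

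In the region $K_1\tau\le r^2\le1$,
\[
|(\partial_t-\Delta)(u-u_\pi)|\le C_0r^{-2}|u-u_\pi|+Cr^{n-2}.
\]
There $\Psi=r^n-\frac12K_1\tau r^{n-2}$ lies between $r^n/2$ and $r^n$. For large $K_1$ it satisfies $\Psi_t-\Delta\Psi-C_0r^{-2}\Psi\ge r^{n-2}$. Comparison proves \eqref{eq:pt}.

Now let $r=|x|\ge\tau^n$ be small. Apply \eqref{eq:pt}, with a much larger exponent, on $B_{r/4}(x)\times(t-r^2,t]$. On this cylinder $u$ is comparable to $U$, so all its derivatives obey the scale-invariant bounds. Interpolating between these bounds and \eqref{eq:pt} gives \eqref{eq:smooth} for $u-u_\pi$. It is evident for $u_\pi-U$.

The last assertion follows from Proposition~\ref{Prop:flat}, admissibility, and the identity $\tau^{m/2+1}\partial_t(u-u_\pi)=z_s+\frac12(mz+y\cdot\nabla z)$ for $|x|\le1$.
\end{proof}

\section{Analyticity in time and estimates of blow-up rate}
\subsection{Taylor coefficients and remainders}
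In this section $\|\cdot\|$ is the norm of $L^2(\Omega)$, $\tn\cdot$ is that of $L^2(\Omega\times(0,\tau_0))$, and a prime on a function of $(x,\tau)$ denotes $\partial_\tau$. Functions are extended by zero outside $\Omega$.

By Proposition~\ref{Prop:smooth}, $u$ and $f(u)$ have Taylor series $\sum v_j\tau^j$ and $\sum f_j\tau^j$ at $\tau=0$ for $x\ne0$. We have $v_0=U(1+O(r^\delta))$ and $v_0\ge cr^{-m}\operatorname{dist}(x,\partial\Omega)$. For $j\ge1$,
\begin{equation}\label{eq:rec}
Hv_j=(j+1)v_{j+1}+f_j-pLr^{-2}v_j,
\end{equation}
and $\|v_j\|_*<\infty$, where
\[
\|\phi\|_*:=\sup_\Omega\Big(\frac{|\phi|}{r^\delta v_0}+r^{1+m-\delta}|\nabla\phi|\Big).
\]
Define the remainders $z_j=u-\sum_{i<j}v_i\tau^i$ and $Y_j=\tau^{-j}z_j$. Then $Y_j=v_j+\tau Y_{j+1}$, and
\begin{equation}\label{eq:Y}
-\Delta Y_j=Y_j'+jY_{j+1}+\tau^{-j}\Big(f(u)-\sum_{i<j}f_i\tau^i\Big).
\end{equation}
Put
\[
b_j:=\|v_j\|_{H^1}+\tn{Y_j'}+\sqrt j\,\tn{Y_{j+1}}+\tn{r^{d-1}Y_j},\qquad j\ge1 .
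\]
These numbers are finite. To see this, use Taylor's formula and \eqref{eq:smooth} for $r\ge\tau^n$. For $r<\tau^n$, with $n$ large, use admissibility and the last part of Proposition~\ref{Prop:smooth}. The same splitting shows that, as $\tau\to0$,
\begin{equation}\label{eq:end}
Y_j\to v_j\ \text{ in }H^1,\qquad\|Y_j-v_j\|=O(\tau),\qquad\int_\Omega r^{m-2}|z_j|^3=O(\tau^{3j}).
\end{equation}
In particular $\|z_j(\tau)\|\le\tau^jb_j$.

For $0<\eta<1$ we compare $b_j$ with
\[
\beta_j:=\eta^{-j+\sqrt j}.
\]
The factor $\eta^{\sqrt j}$ will make all superlinear terms negligible.

\begin{lemma}\label{Lem:ell}
There are $M\in\mathbb N$ and $\eta_0>0$ with the following property. If $\eta\le\eta_0$ and $b_j\le\beta_j$ for $2\le j\le k$, then
\begin{equation}\label{eq:star}
\|v_j\|_*\le(j/\eta)^{M+1}\beta_j\quad\text{for }1\le j\le k-M .
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{eq:star} holds for $j\le j_1$, then for fixed $\gamma\in(0,1)$,
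\begin{equation}\label{eq:sum}
\sum_{1\le j\le j_1}\|v_j\|_*\,\eta^{j-\gamma\sqrt j}\to0\quad\text{as }\eta\to0,\text{ uniformly in }j_1 .
\end{equation}
Indeed, each single term tends to zero, and the $j$-th term is at most $(j/\eta)^{M+1}\eta^{(1-\gamma)\sqrt j}$.

We use the elliptic estimate at a conical point \cite{MP,LM}. Let $1<q<\infty$ and $\|\phi\|_{q,b}=\|r^{m-b}\phi\|_{L^q(\Omega;r^{-N}\di x)}$. If $b$ is not the real part of a root of \eqref{eq:ind} for any $\ell\ge0$, then
\[
\sum_{i=0}^2\|r^i\nabla^i\phi\|_{q,b}\le C(\|r^2H\phi\|_{q,b}+\|\phi\|)
\]
whenever $\phi=0$ on $\partial\Omega$ and the left side is finite. For $\phi=v_j$, $j\ge1$, and $b\le\delta$ it is finite, because Proposition~\ref{Prop:smooth} also holds with a slightly larger $\delta$.

Choose $-\mu=e_0<e_1<\dots<e_M=\delta$ with steps at most $1$, such that $e_1,\dots,e_M$ are allowed values of $b$. Choose $2=q_0\le\dots\le q_{M-1}$ with $q_{M-1}>N$ and $q_n^{-1}-q_{n+1}^{-1}\le1/N$. Let $\|\cdot\|_{(n)}=\|\cdot\|_{q_n,e_n}$ for $n<M$, and $\|\cdot\|_{(M)}=\|\cdot\|_*$. By the inequalities of Hardy and Sobolev,
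\begin{equation}\label{eq:chain}
\|v_j\|_{(0)}\le C\beta_j,\qquad\|v_j\|_{(n+1)}\le C(\|rHv_j\|_{(n)}+\beta_j),\qquad1\le j\le k .
\end{equation}

For small $\eta$, \eqref{eq:star} holds for $j\le M$. Suppose that it holds for $j<j_1$, where $M<j_1\le k-M$. Let $j\le j_1+M$, and compute $f_j$ from the binomial expansion of $f(v_0)(1+\sum_{i\ge1}v_i\tau^i/v_0)^p$. In each product, keep a factor of largest index in the norm $\|\cdot\|_{(n)}$. The other factors have indices $i_1,\dots,i_\nu\le j/2<j_1$, and we estimate them in $\|\cdot\|_*$. With $i=i_1+\dots+i_\nu$,
\[
\beta_{j-i}\le\beta_j\,\eta^{i-i/\sqrt j}\le\beta_j\prod_{\iota=1}^\nu\eta^{i_\iota-\sqrt{i_\iota/2}} .
\]
Let $\Sigma$ be the sum \eqref{eq:sum} over indices less than $j_1$, with $\gamma=2^{-1/2}$. Since $\delta>1$,
\[
\|r(f_j-pLr^{-2}v_j)\|_{(n)}\le C\beta_j\max_{1\le i\le j}\frac{\|v_i\|_{(n)}}{\beta_i}\sum_{\nu\ge0}(\nu+1)(C\Sigma)^\nu .
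\]
The series is at most $2$ for small $\eta$. By \eqref{eq:rec}, \eqref{eq:chain} and $\beta_{j+1}\le\beta_j/\eta$, induction on $n$ gives $\|v_j\|_{(n)}\le C_n(j/\eta)^n\beta_j$ for $j\le j_1+M-n$. For $n=M$ this is \eqref{eq:star} at $j_1$, provided $C_M\eta\le1$.
\end{proof}

\subsection{Growth of the remainders}
The next proposition is the main step in the proof of Proposition~\ref{Prop:main}.

\begin{proposition}\label{Prop:an}
There is $\eta\in(0,1)$ such that $b_j\le\beta_j$ for all $j\ge2$.
\end{proposition}

Since $H$ is not bounded below on radial functions, we shall need a Hankel transform of imaginary order; compare \cite{BDG}. For radial $\phi$ put
\[
\widehat\phi(\xi)=\int_0^\infty J_{i\omega}(r\xi)\phi(r)r^{N/2}\di r,\qquad\xi>0 .
\]
The Bessel function $J_{i\omega}$ is bounded on $(0,\infty)$, so $|\widehat\phi|\le C\|\phi\|_\#$ for $\phi$ supported in $B_2$. If moreover $\phi$ is admissible and $\|H\phi\|_\#<\infty$, then $\widehat{H\phi}=\xi^2\widehat\phi$ by Green's formula.

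\begin{lemma}\label{Lem:Han}
For real radial $\phi$ supported in $B_2$,
\[
\int_0^\infty|\widehat\phi|^2\xi\di\xi\le C\|\phi\|^2,\qquad\text{and}\qquad\|r^{-1}\phi\|^2\le C\int_0^\infty|\widehat\phi|^2\xi^3\di\xi\quad\text{if }\phi\in H^1_0(B_2).
\]
\end{lemma}

\begin{proof}
For smooth $\phi$ vanishing near the origin, and $\operatorname{Re}\varsigma>0$,
\[
\int_0^\infty\xi^{\varsigma-1}\widehat\phi\di\xi=A(\varsigma)\int_0^\infty r^{N/2-\varsigma}\phi\di r,\qquad A(\varsigma)=\frac{2^{\varsigma-1}\,\Gamma(\frac{i\omega+\varsigma}2)}{\Gamma(1+\frac{i\omega-\varsigma}2)} .
\]
This follows from the classical Mellin transform of $J_{i\omega}$ by analytic continuation; here $\Gamma$ is Euler's function. For real $t$,
\[
|A(1+it)|^2=\frac{\cosh\frac\pi2(\omega-t)}{\cosh\frac\pi2(\omega+t)},\qquad|A(2+it)|^2=(\omega^2-t^2)\frac{\sinh\frac\pi2(\omega-t)}{\sinh\frac\pi2(\omega+t)} .
\]
The first function is bounded, and the second is comparable to $(t-\omega)^2$. As $\phi$ is real, the modulus of its Mellin transform is even in $t$, and $(t-\omega)^2+(t+\omega)^2\ge2\omega^2$. Plancherel's theorem gives both inequalities, as well as $\int|\widehat\phi|^2\xi^3\di\xi\le C\|\nabla\phi\|^2$. The general case follows by density.
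\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{Prop:an}}]
Suppose not. Then the numbers $b_j^{-1/(j-\sqrt j)}$ have infimum zero. Taking successive minima, we find $k\to\infty$ and $\eta=\eta(k)\to0$ such that
\[
b_j\le\beta_j\quad(2\le j\le k),\qquad b_k=\beta_k=:\beta .
\]
We shall show that $b_k=o(\beta)$. All constants below are independent of $k$.

\emph{Step 1: parameters.} By \eqref{eq:interp}, there is $\kappa_0\in(0,1/2)$ such that admissible functions vanishing on $\partial\Omega$ satisfy
\begin{equation}\label{eq:th1}
\vartheta_1:=\big(\sup_\Omega r^d|\theta|\big)^{\min\{1,p-1\}}\le C\|z\|^{\kappa_0}.
\end{equation}
Fix $1<\gamma_1<\gamma_2<(1-\kappa_0/4)^{-1/2}$, and put
\[
l=\lceil(1-\kappa_0/4)k\rceil,\qquad R=\eta^{1-\gamma_1/\sqrt k},\qquad R_*=\eta^{1-\gamma_2/\sqrt k}.
\]
For large $k$ we have $R<R_*\to0$, $3l>2k+1$ and $\kappa_0l\ge2(k-l)+2$. Since $R^{-k}=\beta\eta^{(\gamma_1-1)\sqrt k}$,
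\begin{equation}\label{eq:neg}
(k/R)^CR^{-k}=o(\beta)\ \text{ for every }C,\qquad\beta_j\le\beta R^{k-j}\ \ (j\le k),\qquad\beta_l\le R_*^{-l}.
\end{equation}

Let $P=\sum_{j<l}v_j\tau^j$. By Lemma~\ref{Lem:ell} and \eqref{eq:sum}, $\sum_{1\le j<l}\|v_j\|_*R_*^j\to0$. Hence $f(P)=\sum F_i\tau^i$ and $f'(P)=\sum V_i\tau^i$ for $\tau\le R_*$, where $|V_0-pLr^{-2}|\le Cr^{\delta-2}$ and
\begin{equation}\label{eq:wi}
|F_i|\le c_ir^{\delta-m-2},\quad|V_i|\le c_ir^{\delta-2}\quad(i\ge1),\qquad\sum_{i\ge1}c_iR_*^i\to0 .
\end{equation}
Note that $r^{\delta-m-2}\in L^2(\Omega)$. Since $k\le2l$,
\begin{equation}\label{eq:fj}
f_j=F_j+\sum_{0\le i\le j-l}V_iv_{j-i}\quad\text{for }j<k .
\end{equation}

Define $Z=z_l=u-P$ for $\tau<R$, and $Z=z_1=u-v_0$ for $\tau>R$. This function is uniformly admissible. From now on $\cM$, $\vartheta$ and $\vartheta_1$ refer to $Z$. For $\tau<R$ we have $\|Z\|\le(\tau/R_*)^l=o(1)$. Thus $\vartheta\le\vartheta_1=o(1)$, and
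\begin{equation}\label{eq:th2}
\vartheta_1\le C(\tau/R)^{2(k-l)+2}\quad\text{for }\tau<R .
\end{equation}

\emph{Step 2: the equation for $Y=Y_k$.} We claim that
\begin{equation}\label{eq:HY}
HY=Y'+kY_{k+1}+\tau^{-k}\cN_1(Z)+S,\qquad\tn S\le C\tn{r^{d-1}Y}+o(\beta).
\end{equation}
By \eqref{eq:Y} and \eqref{eq:fj}, the equation holds with
\begin{gather*}
S=(V_0-pLr^{-2})Y+\sum_{1\le i<k-l}V_iY_{k-i}+\tau^{-k}Q,\\
Q=f(u)-\sum_{i<k}F_i\tau^i-\sum_{i<k-l}V_i\tau^iz_l-\cN_1(Z).
\end{gather*}
The sum in $S$ has norm at most $C\beta\sum c_iR^i=o(\beta)$. It remains to show that $\tn{\tau^{-k}Q}\le CR^{-k}$.

For $\tau<R$,
\[
Q=\big(f(u)-f(P)-f'(P)Z-\cN_1(Z)\big)+\sum_{i\ge k}F_i\tau^i+\sum_{i\ge k-l}V_i\tau^iz_l .
\]
The bracket is at most $C\vartheta_1r^{d-1}|z_l|$. In $B_1$ this follows from \eqref{eq:base}, and outside $B_1$ from the H\"older continuity of $f'$. By \eqref{eq:th2} and \eqref{eq:wi}, this range contributes at most $C(R^{l-k}b_l+R^{-k})\le CR^{-k}$.

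For $\tau>R$, \eqref{eq:base} with $v_0$ in place of $P$ gives
\[
Q=O(r^{\delta-m-2})-\sum_{1\le i<k}F_i\tau^i-\sum_{1\le i<k-l}V_i\tau^{i+l}Y_l .
\]
All powers of $\tau$ in $\tau^{-k}Q$ are now negative, so we may replace $\tau$ by $R$. The same bound follows, which proves \eqref{eq:HY}.

\emph{Step 3: the nonlinear term.} We claim that
\begin{equation}\label{eq:NL}
\int_0^{\tau_0}\tau^{-k}\langle\cN_1(Z),Y'\rangle\di\tau\ge ck\int_0^{\tau_0}\tau^{-2k-1}\cM^2\di\tau-o(\beta^2).
\end{equation}
Write $Y=\tau^{-k}(Z-q)$. Here $q=\sum v_j\tau^j$, summed over $l\le j<k$ for $\tau<R$ and over $1\le j<k$ for $\tau>R$. We have
\[
\tau^{-k}\langle\cN_1(Z),(\tau^{-k}Z)'\rangle=\frac{\di}{\di\tau}\Big(\tau^{-2k}\int_{B_1}\mathcal K(Z)\Big)-k\tau^{-2k-1}\int_{B_1}G(Z).
\]
The boundary term at $\tau=0$ vanishes by \eqref{eq:end}. The other boundary terms, and the integrals of the terms with $G$ and $\cM$ over $\tau>R$, are $O(kR^{-2k-1})=o(\beta^2)$.

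For $\tau<R$, equation \eqref{eq:Y} with $j=l$ gives $HZ=\cN_1(Z)+g$, where
\[
g=\tau^l(Y_l'+lY_{l+1})+\sum_{i\ge l}F_i\tau^i+O(r^{\delta-2}|Z|).
\]
Hence $\int_0^R\tau^{-2l}(\|g\|^2+\|Z\|^2)\di\tau\le CkR^{-2l}$. Proposition~\ref{Prop:Poh} applies to $Z$, since $P/U=1+O(r^\delta)$, $R\to0$ and $\vartheta\to0$. Together with \eqref{eq:th2} it yields
\[
k\int_0^R\tau^{-2k-1}\Big(\int_{B_1}G(Z)+c\cM^2\Big)\di\tau\le Ck^2R^{-2k-1}=o(\beta^2).
\]

It remains to estimate the integral of $\tau^{-k}\langle\cN_1(Z),(\tau^{-k}q)'\rangle$. For $\tau>R$ we use
\[
|\langle\cN_1(Z),v_j\rangle|\le C\|v_j\|_{H^1}\le C\beta R^{k-j},
\]
and obtain $O(k^2R^{-k-1}\beta)$. For $l\le j<k$, the relations \eqref{eq:lin2}, \eqref{eq:rec} and \eqref{eq:neg}--\eqref{eq:fj} give $\|r^{-1-a}v_j\|\le Ck\beta R^{k-j-1}$. As $a=2d$, for $\tau<R$ we get
\[
|\langle\cN_1(Z),v_j\rangle|\le C\vartheta\,\tau^l\|r^{d-1}Y_l\|\;k\beta R^{k-j-1}.
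\]
By \eqref{eq:th2}, this range contributes $O(k^3R^{-k-2}\beta)$. Both contributions are $o(\beta^2)$, and \eqref{eq:NL} follows.

\emph{Step 4: the energy inequality.} Multiply \eqref{eq:HY} by $Y'$ and integrate. By \eqref{eq:end},
\[
\int_0^{\tau_0}\langle Y_{k+1},Y'\rangle\di\tau=\int_0^{\tau_0}\frac1{2\tau}\frac{\di}{\di\tau}\|Y-v_k\|^2\di\tau\ge\frac12\tn{Y_{k+1}}^2 .
\]
By \eqref{eq:neg},
\[
\|Y(\tau_0)\|_{H^1}\le C\tau_0^{-k}+C\beta\sum_{j<k}(R/\tau_0)^{k-j}=o(\beta).
\]
Using \eqref{eq:NL}, we arrive at
\begin{equation}\label{eq:EN}
\langle Hv_k,v_k\rangle+\tn{Y'}^2+k\tn{Y_{k+1}}^2+ck\int_0^{\tau_0}\frac{\cM^2}{\tau^{2k+1}}\di\tau\le C\tn{r^{d-1}Y}^2+o(\beta^2).
\end{equation}
Since $|\langle Hv_k,v_k\rangle|\le C\beta^2$, it follows that
\begin{equation}\label{eq:Mk}
\int_0^{\tau_0}\tau^{-2k-1}\cM^2\di\tau\le C\beta^2/k .
\end{equation}

Put $g_0=Y'+kY_{k+1}+S$. Then
\begin{equation}\label{eq:g0}
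\tn{g_0}\le C\sqrt k\,\beta,\qquad\tn Y\le b_{k-1}/\sqrt{k-1}\le CR\beta/\sqrt k .
\end{equation}
Apply \eqref{eq:lin1}, rescaled to the radius $k^{-1/2}$, and use $r^{d-1}\le k^{(1-d)/2}$ outside that radius. This gives
\begin{equation}\label{eq:sm}
\tn{r^{d-1}Y}\le Ck^{-d/2}\big(k^{-1/2}\tn{g_0}+k^{1/2}\tn Y+\|\tau^{-k}\cM\|_{L^2(0,\tau_0)}\big)\le Ck^{-d/2}\beta .
\end{equation}
Thus the right side of \eqref{eq:EN} is $o(\beta^2)$.

\emph{Step 5: the radial part of $v_k$.} Averaging $v_k=Y-\tau Y_{k+1}$ over $(0,R)$ and using \eqref{eq:g0}, we find
\begin{equation}\label{eq:vk}
k\|v_k\|^2\le CR\beta^2 .
\end{equation}
Put $\phi=\chi\overline{v_k}$ and $\psi=\chi\overline{Y_{k+1}}$, so that $\chi\overline Y=\phi+\tau\psi$. By \eqref{eq:HY},
\[
H(\phi+\tau\psi)=k\psi+g_1+\tau^{-k}\overline{\cN_1(Z)},\qquad g_1=\chi(\overline{Y'}+\overline S)+[H,\chi]\overline Y .
\]
On the support of $\nabla\chi$, the interior estimate bounds $\int|\nabla Y|^2$ by $C\|Y\|(\|g_0\|+\|Y\|)$. So $\tn{g_1}\le C\beta$. Taking Hankel transforms, we get
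\[
\xi^2|\widehat\phi|\le|k-\tau\xi^2|\,|\widehat\psi|+|\widehat{g_1}|+C\tau^{-k}\cM .
\]

For $\xi^2\ge k/\tau_0$, square this inequality and average it over those $\tau$ with $k-\sqrt k\le\tau\xi^2\le k$. They form an interval of length $\sqrt k/\xi^2$. Then integrate against $\xi^{-1}\di\xi$. Lemma~\ref{Lem:Han} and \eqref{eq:Mk} give
\[
\int_{\xi^2\ge k/\tau_0}|\widehat\phi|^2\xi^3\di\xi\le\frac C{\sqrt k}\big(k\tn{Y_{k+1}}^2+\tn{g_1}^2\big)+C\int_0^{\tau_0}\frac{\cM^2}{\tau^{2k+1}}\di\tau\le\frac{C\beta^2}{\sqrt k}.
\]
The range $\xi^2\le k/\tau_0$ contributes at most $Ck\|v_k\|^2$. By Lemma~\ref{Lem:Han} and \eqref{eq:vk}, $\|r^{-1}\overline{v_k}\|=o(\beta)$. Hence \eqref{eq:Hardy} yields
\[
\langle Hv_k,v_k\rangle\ge c\|v_k\|_{H^1}^2-o(\beta^2).
\]
Now \eqref{eq:EN} and \eqref{eq:sm} show that $b_k=o(\beta)$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{Prop:main}}]
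We may decrease $\eta$ in Proposition~\ref{Prop:an} so that Lemma~\ref{Lem:ell} applies. Then $b_j+\|v_j\|_*\le C^j$ for all $j\ge1$. For small $\tau>0$ we have $\|z_j(\tau)\|\le(C\tau)^j\to0$, and therefore
\[
u(\cdot,T-\tau)=\sum_{j\ge0}v_j\tau^j\ge\tfrac12v_0 .
\]
Since $v_0$ is unbounded, this contradicts the boundedness of $u$ before $T$.
\end{proof}

\begin{proof}[Proof of Theorems~{\rm\ref{Thm:B}} and {\rm\ref{Thm:C}}]
In Theorem~\ref{Thm:B}, condition \eqref{eq:gap} holds by Remark~\ref{Rem:gap}, and we are in case (b). In Theorem~\ref{Thm:C} we are in case (a), and all blow-up limits are radial. Both theorems follow from Proposition~\ref{Prop:main} and Lemma~\ref{Lem:rate}.
\end{proof}

\section{Incomplete blow-up and threshold solutions}
In this section we show that the hypotheses of Theorem~\ref{Thm:C} hold automatically, with trivial $\Gamma$, when $p$ is close to $1$ and the blow-up is incomplete. We take $p_*\le1+1/(N+2)$. Then $p<p_*$ implies $\sigma<0$ and \eqref{eq:gap}. By \eqref{eq:range},
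\begin{equation}\label{eq:small}
2+\sigma<\tfrac12(N-2)(p-1),\qquad\mu^2<(p-1)L\le\tfrac14(N-2)^2(p-1).
\end{equation}
In particular we may assume $\mu<1/4$.

\subsection{A priori estimates}
We need a local bound whose constant is uniform as $p\to1$.

\begin{lemma}\label{Lem:sup}
Let $1<p\le1+1/(N+2)$, $A\ge1$, and $Q_\varrho=B_\varrho\times(-\varrho^2,0]$. Let $u\ge0$ be a bounded weak subsolution of $u_t=\Delta u+Au^p$ in $Q_{2\varrho}$ with $\iint u\le A$. Then $u\le C(N,A,\varrho)$ in $Q_\varrho$.
\end{lemma}

\begin{proof}
Let $S(b)=1+\sup_{Q_b}u$, and let $\varrho\le b<b'\le2\varrho$. Apply the mean value inequality on cylinders of radius $\min\{b'-b,(AS(b')^{p-1})^{-1/2}\}$. This gives
\[
S(b)\le C(b'-b)^{-N-2}+CS(b')^{1/2}\le C'(b'-b)^{-N-2}+\tfrac12S(b').
\]
Iteration along radii increasing geometrically to $2\varrho$, with ratio close to $1$, proves the lemma.
\end{proof}

\begin{proposition}\label{Prop:ap}
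If $p_*(N)$ is close enough to $1$, then every solution which blows up incompletely at $T$ satisfies \eqref{eq:bound}. Moreover, for some $r_0>0$,
\begin{equation}\label{eq:V}
pr^{2+\sigma}u^{p-1}\le\frac{N^2}4-\frac12\quad\text{for }r\le r_0,\ \ T/2\le t<T .
\end{equation}
Every global solution satisfies \eqref{eq:bound} with $T=\infty$.
\end{proposition}

\begin{proof}
We use Kaplan's method \cite{K}. Choose $b=b(N)>2$ so large that the first Dirichlet eigenvalue of $-\Delta\phi=\Lambda r^{-2}\phi$ in $\mathcal A=\{1/b<r<b\}$ satisfies $\Lambda<(N-2)^2/4+1/2$. Normalize $\phi>0$ by $\int r^{-2}\phi=1$.

For a nonnegative solution in $\mathcal A$, put $I=\int u\phi$ and $\tilde I=\int r^{-2}u\phi\ge b^{-2}I$. By Jensen's inequality,
\[
I'\ge-\Lambda\tilde I+b^{-2-\sigma}\tilde I^p .
\]
Define $A_0$ by $A_0^{p-1}=(N-2)^2/4+1$. By \eqref{eq:small}, $b^{-2-\sigma}$ is close to $1$. So $I\ge b^2A_0$ implies $I'\ge cI^p$, and then $I$ blows up within a time $t_0=t_0(N,p)$.

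Hence a solution on $\mathcal A\times[-1,t_0]$ has $I\le b^2A_0$ for $t\le0$. Lemma~\ref{Lem:sup}, applied to $u/A_0$, gives $u(x,0)\le C(N)A_0$ for $|x|=1$. If $p_*$ is close to $1$, then at these points
\[
pu^{p-1}\le p\,C(N)^{p-1}\Big(\frac{(N-2)^2}4+1\Big)\le\frac{N^2}4-\frac12 .
\]
The solutions approximating $u$ exist up to a common time $T'>T$. By scaling they satisfy \eqref{eq:V} with a common $r_0$, and so does $u$.

Let $\phi_1$ be the first Dirichlet eigenfunction of $\Omega$. Since $r^\sigma\ge c$ in $\Omega$, Kaplan's argument bounds $\int u\phi_1$ for $t<T$, and hence also $\iint f(u)\phi_1$. Test the equation with the solution of $-\Delta\psi=1$, $\psi|_{\partial\Omega}=0$, which is comparable to $\phi_1$. This bounds $\iint u$. The extension of $u$ by zero is a subsolution, so Lemma~\ref{Lem:sup} bounds $u$ for $r\ge r_0$. This proves \eqref{eq:bound}. For a global solution, the same estimates hold uniformly on unit time intervals.
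\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~{\rm\ref{Thm:A}}]
(i) By Proposition~\ref{Prop:ap}, the origin is the only blow-up point. In view of Theorem~\ref{Thm:C}, it suffices to prove \eqref{eq:asym}.

Take any hyperplane through the origin, and choose coordinates in which it is $\{x_1=0\}$. Let $\psi$ be the difference between $u$ and its reflection. By \eqref{eq:V}, in the half ball $B_{r_0}\cap\{x_1>0\}$ the function $|\psi|$ is a subsolution of $\partial_t-\Delta-(N^2/4-1/2)r^{-2}$. By \eqref{eq:B}, $\Phi_{1/4}$ is a supersolution.

On compact time intervals in $(0,T)$, $r|\nabla u|$ is bounded. So $|\psi|\le Cx_1/r$ there, which is $o(\Phi_{1/4})$ as $r\to0$. In addition, $|\psi|\le C\Phi_{1/4}$ at $t=T/2$ and on $r=r_0$, with $C$ independent of the hyperplane. By comparison, $|\psi|\le C\Phi_{1/4}$ for $T/2\le t<T$. Any two points of a sphere are exchanged by such a reflection, so
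\[
r^m|u-\overline u|\le Cr^{1/4-\mu}.
\]
Since $\mu<1/4$, this gives \eqref{eq:asym}.

(ii) The zero solution is asymptotically stable in $L^\infty$. So the set of $\lambda>0$ for which the solution with data $\lambda g$ decays is a nonempty open interval. It is bounded, by Kaplan's argument. Hence $\lambda^*\in(0,\infty)$, and the threshold solution $u^*$ does not decay.

Suppose that $u^*$ is global. By Proposition~\ref{Prop:ap} it is uniformly admissible for $t\ge1$, so its energy is bounded below. Along a sequence $t_n\to\infty$, the functions $u^*(\cdot,t_n+\cdot)$ converge away from the origin to an admissible steady state. Pohozaev's identity holds for this state, because the boundary terms on $\partial B_\epsilon$ are $O(\epsilon^{2\mu})$. Since $\Omega$ is star-shaped and $p>p_{\rm S}(\sigma)$, the state is zero.

By Lemma~\ref{Lem:eps}, $\|u^*(\cdot,t_n)\|_\infty\to0$. So $u^*$ decays, a contradiction. Therefore $u^*$ blows up in finite time. The blow-up is incomplete, and (i) applies.
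\end{proof}

\end{document}
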